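\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\allowdisplaybreaks
\title{Even and odd values of the $\ell$-regular partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_\ell(n)$ be the number of $\ell$-regular partitions of $n$. For every $\ell>1$ prime to $6$, we prove that $b_\ell(n)$ is even for a positive proportion of all $n$. For every prime $\ell\ge5$, apart from finitely many that are $11$ modulo $12$, we prove that $b_\ell(n)$ is odd for $\gg X/\log X$ integers $n\le X$. For general $\ell$, the earlier bounds in both problems had size $X^{1/2+o(1)}$. The proofs use Hecke operators to cancel the poles of two pieces of the generating function against each other.
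\end{abstract}

\maketitle

\section{Introduction}

A partition is \emph{$\ell$-regular} if none of its parts is a multiple of $\ell$. We write $p(n)$ for the number of all partitions of $n$ and $b_\ell(n)$ for the number of $\ell$-regular ones, so that
\[
\sum_{n=0}^{\infty}b_\ell(n)q^n=\frac{(q^\ell;q^\ell)_\infty}{(q;q)_\infty},
\qquad (q;q)_\infty=\prod_{n\ge1}(1-q^n).
\]
For prime $\ell$, the number $b_\ell(n)$ also counts the irreducible representations of the symmetric group $S_n$ in characteristic $\ell$.

Parkin and Shanks \cite{PS} conjectured that $p(n)$ is even for half of all $n$. The general conjecture of Keith and Zanello \cite[Conjecture 4]{KZ} predicts that $b_\ell(n)$ is even for at least half of all $n$. The first step towards such statements is to obtain any positive proportion. Gordon and Ono did this when $\ell$ is highly divisible by $2$.

\begin{thm}[\cite{GO}]
Let $\ell=2^j\ell_0$ with $\ell_0$ odd and $2^j>\ell_0$. Then $b_\ell(n)$ is even for almost all $n$.
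\end{thm}

Odd values of $\ell$ have been treated one at a time, through dissections such as
\begin{equation}\label{known}
\begin{aligned}
\sum_{n=0}^\infty b_5(4n+1)q^n&\equiv (q^2;q^2)_\infty(q^5;q^5)_\infty \pmod 2,\\
\sum_{n=0}^\infty b_{13}(4n)q^n&\equiv (q;q)_\infty^3 \pmod 2.
\end{aligned}
\end{equation}
These come from the work of Calkin et al.\ \cite{Calkin} and of Hirschhorn and Sellers \cite{HS}. Cui and Gu \cite{CG} derived infinite families of congruences from them. Similar results are known for the other odd $\ell\le25$ except $\ell=15$; see \cite{KZ}.

Much less is known for general $\ell$. Zanello \cite{Z}, extending a theorem of Serre, showed that the number of even values up to $X$, divided by $\sqrt X$, is unbounded. The theorem of Bella\"iche, Green and Soundararajan \cite{BGS} gives $\gg\sqrt X/\log\log X$ odd values. For $p(n)$ itself, Wang \cite{W} recently obtained $\gg X^{3/4}/(\log X\log\log X)$ values of each parity.

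Our first result gives the true order of magnitude of the number of even values.

\begin{thm}\label{even}
Let $\ell>1$ be prime to $6$. There is a constant $c_\ell>0$ such that, for all large $X$,
\[
\#\{n\le X:\ b_\ell(n)\text{ is even}\}\ge c_\ell X .
\]
\end{thm}

The same bound is known for $\ell=2$ and $\ell=3$ \cite{GO,KZ}, so it now holds for every prime. Our second result comes within a logarithm of a positive proportion of odd values.

\begin{thm}\label{odd}
Let $\ell\ge5$ be a prime which can be written as
\begin{equation}\label{hyp}
\ell=u^2+v^2+2w^2,\qquad u,v,w\in\Z,\quad 3\nmid uv .
\end{equation}
Then
\[
\#\{n\le X:\ b_\ell(n)\text{ is odd}\}\gg_\ell \frac{X}{\log X}.
\]
Condition \eqref{hyp} holds for every prime $\ell\ge5$ with $\ell\not\equiv11\pmod{12}$, and for all but finitely many primes $\ell\equiv11\pmod{12}$.
\end{thm}

Both theorems rest on a substitute for \eqref{known} which exists for all $\ell$ prime to $6$. For primes it takes the following form. Let $\cS$ be the set of positive integers prime to $6$, and put $b_\ell(y)=0$ unless $y$ is a nonnegative integer.

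\begin{thm}\label{hol}
Let $\ell\ge5$ be prime and $e=\gcd(3,\ell-1)$. For $s\in\cS$ with $s^2<\ell$, let $\nu_s$ be the odd part of $(\ell-s^2)/e$. For $n\ge1$ put
\[
h_\ell(n)=\sum_{\substack{s\in\cS\\ s^2<\ell}}\ \sum_{d\mid(n,\nu_s)}
b_\ell\left(\frac{n(\ell-s^2)/d^2-\ell+1}{24}\right).
\]
Then for $c=1,3,5$ the series $\sum_{\ell n\equiv c\ (\mathrm{mod}\ 8)}h_\ell(n)q^{en}$ is congruent modulo $2$ to a holomorphic modular form on $\Gamma_0(9\ell)$.
\end{thm}

For $\ell=5$ and $\ell=13$ the sum has one term, and we recover the progressions in \eqref{known}.

The usual way to prove such results is to pass to a subsequence whose generating function has no poles, as in Ahlgren and Ono \cite{AO} and Treneer \cite{Tr}. Modulo $2$, one may separate the terms according to the $2$-adic square class of $24n+\ell-1$. This removes the poles when $\ell\equiv1\pmod8$, but for the other large $\ell$ every piece has a pole. We therefore keep two pieces. We read the pole of each as a Hecke operator and apply that operator to the other piece. The resulting poles agree, because of the symmetry in $m$ and $n$ of $q^{-n}|T_m$. This symmetry is classical \cite{AKN}, and it is also used in \cite{W}. We obtain a linear relation of \emph{bounded} length among the values of $b_\ell$, valid for almost all $n$. As in Kolberg's argument \cite{Ko}, a relation with an odd number of terms forces an even value.

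Section 2 collects the facts we need about modular functions modulo $2$. Section 3 contains the proof of Theorem \ref{even}. In Section 4 we prove Theorem \ref{hol}, compute coefficients of the resulting form by the residue theorem, and deduce Theorem \ref{odd}.

From now on, series have coefficients in $\F_2$ unless stated otherwise. We write $\CT$ for the constant term, and the \emph{principal part} of a series consists of its terms with negative exponents. Operators act on the right:
\[
\sum a(n)q^n\Big|U_d=\sum a(dn)q^n,\qquad \sum a(n)q^n\Big|V_d=\sum a(n)q^{dn}.
\]
Let $D=q(q^{24};q^{24})_\infty$, which is the reduction of $\eta(3z)^8$, and let $D_d=D|V_d$. The identities of Euler and Jacobi give
\begin{equation}\label{theta}
D=\sum_{s\in\cS}q^{s^2},\qquad D^3=\sum_{s>0\text{ odd}}q^{3s^2}.
\end{equation}
Our object of study is
\[
G_\ell=\frac{D_\ell}{D}=\sum_{n=0}^\infty b_\ell(n)q^{24n+\ell-1}.
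\]

\section{Preliminaries}

\subsection{Modular functions modulo $2$}

Let $N$ be squarefree and prime to $6$. The curves $X_0(N)$ and $X_0(9N)$ have good reduction at $2$. We view them over $\F_2$ and identify functions with their expansions at $\infty$. The supersingular points are those above $j=0$.

Let $A_N$ be the ring of series $g(q^3)$, where $g$ is a function on $X_0(N)$ that is regular away from the cusps and the supersingular points. The series $D$ is the reduction of the function $j(3z)^{-1/3}$ on $X_0(9)$. Put
\[
R_N=A_N\oplus DA_N\oplus D^2A_N .
\]
This is a ring of functions on $X_0(9N)$, and $R_1=\F_2[D,D^{-1}]$. Let $X_N$ be the smooth projective curve whose function field is the fraction field of $R_N$.

We put $R_N^{(3)}=A_N$ and $R_N^{(1)}=DA_N\oplus D^2A_N$. For $e\in\{1,3\}$, elements of $R_N^{(e)}$ are written as series in $x=q^e$. For $\nu\ge1$ prime to $24/e$, the Hecke operator of level $N$ is
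\begin{equation}\label{hecke}
\sum_n a(n)x^n\Big|T_\nu=\sum_n\ \sum_{d\mid(\nu^\flat,n)}a(\nu n/d^2)\,x^n,
\end{equation}
where $\nu^\flat$ is the largest divisor of $\nu$ prime to $N$. Thus $T_\nu=U_{\nu/\nu^\flat}T_{\nu^\flat}$.

We use the following standard facts; see \cite{AL,KM}.
\begin{enumerate}
\item[(a)] The ring $R_N$ is finite \'etale over $R_1$, of degree $\sum_{d\mid N}d$.
\item[(b)] For $d\mid N$, the Atkin--Lehner involution $W_d$ of $X_0(9N)$ is an automorphism of $A_N$ and of $R_N$. These maps are compatible with the inclusions between levels. They satisfy $W_dW_{d'}=W_{dd'/(d,d')^2}$, and $g|W_d=g|V_d$ for $g\in R_{N/d}$.
\item[(c)] For a prime $p\mid N$ and $g\in R_N$, we have $g|U_p+g|W_p\in R_{N/p}$. The operator $U_p$ commutes with $W_d$ if $p\nmid d$.
\item[(d)] The operator $T_\nu$ preserves $R_N^{(e)}$. It commutes with every $W_d$ if $(\nu,N)=1$.
\end{enumerate}
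In (b), the stability of $R_N$ follows from $D_d\in D^dA_N$, which holds because $\eta(dz)^8/\eta(z)^{8d}$ is modular on $\Gamma_0(d)$. The sum in (c) is the trace of $g|W_p$.

The function $D$ has a zero of order $d$ at the cusp $W_d\infty$ of $X_N$. By (a), these are all the cusps. The expansion of $g$ at $W_d\infty$ is $g|W_d$. We call $g\in R_N$ \emph{holomorphic} if every $g|W_d$ has zero principal part.

Let $g_{[c]}$ be the part of $g$ whose exponents of $q$ are congruent to $c$ modulo $24$.

\begin{lem}\label{dissect}
Let $g\in R_N$ and $d\mid N$. Then $g_{[c]}$ and $g|U_2$ lie in $R_N$, and
\[
g_{[c]}|W_d=(g|W_d)_{[cd]},\qquad g|U_2W_d=g|W_dU_2 .
\]
\end{lem}

\begin{proof}
Since $D$ has only odd exponents, $\partial=q\,d/dq$ equals $D\,d/dD$. By (a), $\partial$ preserves $R_N$, and its kernel is the ring $R_N^2$ of squares. Both $g+\partial g$ and $(\partial g)/D$ lie in the kernel, so $R_N=R_N^2\oplus DR_N^2$. Iterating gives
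\[
R_N=\bigoplus_{i=0}^7D^iR_N^8 .
\]
The $i$th summand has exponents $i$ modulo $8$. Its image $D_d^iR_N^8$ under $W_d$ has exponents $id$ modulo $8$. The summands $D^iA_N$ behave in the same way modulo $3$. This proves the statements on $g_{[c]}$. Finally, $g|U_2$ is the square root of the sum of the components with $i$ even.
\end{proof}

\subsection{Supersingular points}

Let $\omega=dD/D$. Its expansion is $dq/q$, and so is that of $dD_d/D_d$. Hence $\omega$ is fixed by every $W_d$. In local statements we work over $\overline\F_2$.

\begin{lem}\label{local}
At each supersingular point of $X_0(9N)$ there is a local parameter $t$ with
\begin{equation}\label{param}
D=t^{-4}+t^{-1},\qquad \omega=\frac{t^2\,dt}{1+t^3}.
\end{equation}
If $N$ has a prime factor congruent to $3$ modulo $4$, the same holds in the completed local ring of $X_N$ at each supersingular point.
\end{lem}

\begin{proof}
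The substitution $z\mapsto3z$ identifies $X_0(9N)$ with the curve classifying triples $(E,C,\alpha)$, where $C\subset E$ is cyclic of order $N$ and $\alpha$ is a full level $3$ structure with fixed Weil pairing. This curve is \'etale over $X(3)$ away from the cusps. The curve $X(3)$ is the parameter line of the Hesse cubics $y_1^3+y_2^3+y_3^3=t\,y_1y_2y_3$, for which
\[
j=\frac{t^3(t^3+216)^3}{(t^3-27)^3}\equiv\frac{t^{12}}{(t^3+1)^3}\pmod2 .
\]
After multiplying $t$ by a cube root of unity, we get \eqref{param}.

The map $X_0(9N)\to X_N$ is the quotient by the Klein four-group in $\mathrm{PSL}_2(\F_3)$. A noncuspidal ramification point would give an automorphism of $E$ with square $-1$ which preserves $C$. Then $-1$ would be a square modulo $N$. So under the last hypothesis the map is unramified at the supersingular points.
\end{proof}

\begin{lem}\label{lac}
A holomorphic $g\in R_N$ is the reduction of a holomorphic modular form of even weight on $\Gamma_0(9N)$ with integer coefficients. Its nonzero coefficients have density zero.
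\end{lem}

\begin{proof}
By Lemma \ref{local}, $\omega$ vanishes at the supersingular points of $X_0(9N)$. So for large $k$, $g\,\omega^k$ is a section of $\Omega^1(\text{cusps})^{\otimes k}$. This bundle has no $H^1$ for large $k$, so the section lifts to a modular form of weight $2k$. Serre \cite[Th\'eor\`eme 4.7]{Se} proved that almost all coefficients of a holomorphic form of integral weight with integer coefficients are even.
\end{proof}

Let $\Sigma_N$ be the set of supersingular points of $X_N$ over $\overline\F_2$. For $g\in R_N$, the residue theorem gives
\begin{equation}\label{res}
\sum_{d\mid N}\CT(g|W_d)=\sum_{P\in\Sigma_N}\Res_P(g\,\omega).
\end{equation}

\begin{lem}\label{Dd}
Suppose that $N$ has a prime factor congruent to $3$ modulo $4$. For $d\mid N$ and $P\in\Sigma_N$ there is a cube root of unity $\xi_d=\xi_d(P)$ such that, at $P$,
\[
D_d=\xi_d\,t^{-4}(1+t^3)^d\,\phi_d(t^8),
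\]
where $\phi_d$ is a power series with constant term $1$.
\end{lem}

\begin{proof}
The map $W_d$ permutes $\Sigma_N$. So there is another local parameter $t'=\gamma t+\cdots$ at $P$ with $D_d=t'^{-4}+t'^{-1}$ and $\omega=t'^2dt'/(1+t'^3)$. Comparing with \eqref{param} gives $\gamma^3=1$. By the proof of Lemma \ref{dissect}, $D_d/D^d$ is an eighth power, so it is a series in $t^8$. Its leading term is $\gamma^{-4}t^{4d-4}$, and the lemma follows.
\end{proof}

\section{Even values of the $\ell$-regular partition functions}

\subsection{Cancelling two poles}

Let $N>1$, and let $Y$ be a finite set of positive integers prime to $24/e$. We say that $g\in R_N^{(e)}$ has \emph{type $Y$} if $g|W_N$ has principal part $\sum_{\nu\in Y}x^{-\nu}$ and every other $g|W_d$ has zero principal part.

\begin{lem}\label{cancel}
Let $g_1,g_2\in R_N^{(e)}$ have types $Y_1,Y_2$. Then
\[
h=\sum_{\nu\in Y_2}g_1|T_\nu+\sum_{\nu\in Y_1}g_2|T_\nu
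\]
is holomorphic.
\end{lem}

\begin{proof}
Suppose that $g\in R_N$ has no pole at any cusp other than $W_N\infty$. Let $p\mid N$ be prime and $d\mid N/p$. By (c), $g_0=g|U_p+g|W_p$ lies in $R_{N/p}$, and $g|U_pW_d=g|W_dU_p$ has zero principal part. Hence $g_0|W_d$ and $g|W_{pd}$ have the same principal part. Moreover,
\[
g|U_pW_{pd}=g_0|W_dV_p+g|W_d .
\]
So $g|U_p$ again has no pole at any cusp other than $W_N\infty$, and its principal part there is obtained from that of $g$ by applying $V_p$.

For $\nu$ prime to $N$, the operator $T_\nu$ commutes with every $W_d$ and sends $x^{-n}$ to $\sum_{d\mid(\nu,n)}x^{-\nu n/d^2}$. It follows that each of the two sums defining $h$ has principal part
\[
\sum_{\nu_1\in Y_1}\ \sum_{\nu_2\in Y_2}\ \sum_{d\mid(\nu_1^\flat,\nu_2^\flat)}x^{-\nu_1\nu_2/d^2}
\]
at $W_N\infty$, and no pole at the other cusps.
\end{proof}

\begin{lem}\label{crit}
Let $c_1,c_2$ be distinct reduced classes modulo $24/e$. For $i=1,2$, let $g_i=\sum_{n\equiv c_i}a(n)x^n\in R_N^{(e)}$ have type $Y_i$. Suppose that some integer equals $\nu^\flat$ for an odd number of $\nu\in Y_1\cup Y_2$. Then the integers $n>0$ in the classes $c_1,c_2$ with $a(n)=0$ have positive lower density.
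\end{lem}

\begin{proof}
By Lemma \ref{dissect}, the elements of $Y_i$ are congruent to $-Nc_i$ modulo $24/e$. In particular $Y=Y_1\cup Y_2$ is a disjoint union. Let $n>0$ satisfy $n\equiv-Nc_1c_2\pmod{24/e}$. The coefficient of $x^n$ in the series $h$ of Lemma \ref{cancel} is
\begin{equation}\label{rel}
\sum_{\nu\in Y}\ \sum_{d\mid(\nu^\flat,n)}a(\nu n/d^2).
\end{equation}
Every unit modulo $24/e$ has square $1$. So the arguments in \eqref{rel} lie in the class $c_1$ for $\nu\in Y_2$, and in the class $c_2$ for $\nu\in Y_1$. The number of terms is
\[
\kappa(n)=\sum_{\nu\in Y}\#\{d:\ d\mid\nu^\flat,\ d\mid n\}.
\]

We show that $\kappa$ takes an odd value. Let $m$ be the largest integer which equals $\nu^\flat$ for an odd number of $\nu\in Y$. By M\"obius inversion,
\[
\sum_{k\mid m}\mu(m/k)\kappa(k)=\#\{\nu\in Y:\ m\mid\nu^\flat\},
\]
and the right side is odd by the choice of $m$. So $\kappa(k)$ is odd for some $k$. The function $\kappa$ is periodic modulo $\prod_{\nu\in Y}\nu^\flat$, which is prime to $24/e$. Hence there is an arithmetic progression inside the class $-Nc_1c_2$ on which $\kappa(n)$ is odd.

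By Lemmas \ref{cancel} and \ref{lac}, the sum \eqref{rel} vanishes for almost all $n$ in this progression. For each such $n$ at least one of its terms is zero. The argument of that term is $O(n)$, and each argument arises from boundedly many $n$. The lemma follows.
\end{proof}

\subsection{The poles of the generating function}

Let $\ell>1$ be prime to $6$, and let $N$ be the product of its distinct prime factors. For prime $\ell$, identities of the kind used in the next proof appear in \cite{KZ2}.

\begin{lem}\label{poles}
The series $g=G_\ell|U_\ell$ lies in $R_N$. For $d\ne N$, the series $g|W_d$ has zero principal part. The principal part of $g|W_N$ is
\begin{equation}\label{pp}
\sum_{\substack{s\in\cS\\ s^2<\ell}}\ \sum_{k\mid(s,N)}q^{-N(\ell-s^2)/k^2}.
\end{equation}
\end{lem}

\begin{proof}
For $n\in\cS$, let $F_n=\sum_{k\mid n}D^{-1}|U_{n/k}V_k$. This is the image of $D^{-1}$ under the $n$th Hecke operator of level $1$. So $F_n\in R_1$, and its principal part is $q^{-n}$. M\"obius inversion gives
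\[
g=D\cdot(D^{-1}|U_\ell)=D\sum_{k\mid N}F_{\ell/k}|V_k\in R_N .
\]
By (b),
\[
g|W_d=D_d\sum_{k\mid N}F_{\ell/k}|V_{kd/(k,d)^2}.
\]
This has the same principal part as $D_d\sum_{k\mid N}q^{-\ell d/(k,d)^2}$. If $d\ne N$, each value of $(k,d)$ occurs an even number of times, so the sum vanishes. If $d=N$, then by \eqref{theta} the exponents are $-N(\ell-k^2r^2)/k^2$ with $k\mid N$ and $r\in\cS$. Put $s=kr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $e=\gcd(3,\ell-1)$, and write $\ell-1=e\,2^j\lambda$ with $\lambda$ odd. Then $j\ge1$, and $\lambda$ is prime to $24/e$. Write $G_\ell|U_\ell U_2^j=\sum a(n)x^n$, so that
\[
a(n)\equiv b_\ell\left(\frac{e\,2^j\ell n-\ell+1}{24}\right)\pmod2 .
\]
Take $c_1=-\lambda$ and $c_2=-13\lambda$, which are distinct modulo $24/e$. Since $\ell^2\equiv1\pmod{24}$ and $\ell-1$ is even, every $n$ in either class satisfies $e\,2^j\ell n\equiv\ell-1\pmod{24}$. So for positive $n$ in these classes the argument of $b_\ell$ is a nonnegative integer.

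Let $g_i=\sum_{n\equiv c_i}a(n)x^n$. By Lemmas \ref{dissect} and \ref{poles}, $g_i$ lies in $R_N^{(e)}$ and has a type $Y_i$. By \eqref{pp}, the set $Y_i$ is obtained by cancelling equal entries in pairs from the list of numbers
\[
\nu(s,k)=\frac{N(\ell-s^2)}{e\,2^jk^2},\qquad k\mid(s,N).
\]
Here $s$ runs over the elements of $\cS$ for which $(\ell-s^2)/(e\,2^j)$ is a positive integer congruent to $-c_i$ modulo $24/e$.

The number $\nu(s,k)^\flat$ does not depend on $k$, and the number of choices for $k$ is even unless $(s,N)=1$. If $(s,N)=1$, then $\ell-s^2$ is prime to $N$, so $\nu(s,1)^\flat=(\ell-s^2)/(e\,2^j)$. This equals $\lambda$ only for $s=1$, which occurs for $i=1$ only. Thus $\lambda$ equals $\nu^\flat$ for an odd number of $\nu\in Y_1\cup Y_2$, and Lemma \ref{crit} completes the proof.
\end{proof}

\section{Odd values of the $\ell$-regular partition functions}

In this section $\ell\ge5$ is prime, $e=\gcd(3,\ell-1)$ and $x=q^e$. Sums over $s$ run over $s\in\cS$ with $s^2<\ell$. We have $G_\ell\in R_\ell^{(e)}$, and by \eqref{theta},
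\begin{equation}\label{star}
G_\ell|W_\ell=\frac{D}{D_\ell}=:\sum_n a^*(n)q^n=\sum_s q^{-(\ell-s^2)}+O(q).
\end{equation}

\subsection{A holomorphic form}

Write $\ell-s^2=e\,2^{j_s}\nu_s$ with $\nu_s$ odd. Then $\nu_s$ is prime to $\ell$ and to $24/e$. Put $\mathcal T=\sum_sU_2^{j_s}T_{\nu_s}$, so that $G_\ell|\mathcal T=\sum_{n\ge1}h_\ell(n)x^n$.

\begin{proof}[Proof of Theorem \ref{hol}]
The operator $\mathcal T$ commutes with $W_\ell$. By \eqref{star}, the terms of $G_\ell|W_\ell\mathcal T$ with odd negative exponent are
\[
\sum_{\substack{s,s'\\ j_s=j_{s'}}}\ \sum_{d\mid(\nu_s,\nu_{s'})}x^{-\nu_s\nu_{s'}/d^2}.
\]
The pairs $(s,s')$ and $(s',s)$ cancel for $s\ne s'$. For $s=s'$, the exponent of $x$ is the negative of an odd square, so it is $7$ modulo $8$.

By Lemma \ref{dissect}, $W_\ell$ carries the series in the theorem to the part of $G_\ell|W_\ell\mathcal T$ in which the exponent of $x$ is $c$ modulo $8$. For $c=1,3,5$ the series is therefore holomorphic, and Lemma \ref{lac} applies.
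\end{proof}

\begin{exam}
For $\ell=31$ we have $\nu_1=5$ and $\nu_5=1$. Evaluating $h_{31}(40n+5)$, we find that
\[
b_{31}(2n-1)+b_{31}(10n)+b_{31}(50n+5)\equiv0\pmod2
\]
for all $n$ outside a set of density zero.
\end{exam}

Let $h$ be the series of Theorem \ref{hol} with $c=3$. If $m>\ell$ is a prime with $m\equiv3\pmod8$, then by \eqref{hecke} the coefficient of $x^m$ in $h|W_\ell$ is
\begin{equation}\label{hstar}
h^*(m)=\sum_s a^*\big(m(\ell-s^2)\big).
\end{equation}

\subsection{A formula for the coefficients}

We evaluate \eqref{hstar} by two applications of \eqref{res}. The first requires a function which separates the two cusps of $X_m$.

\begin{lem}\label{eps}
Let $m>3$ be a prime with $m\equiv3\pmod8$. There is $\varepsilon\in R_m$ with $\varepsilon|W_m=\varepsilon+1$. It can be chosen so that $\varepsilon\omega$ has a simple pole with residue $1$ at every point of $\Sigma_N$, whenever $m\mid N$.
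\end{lem}

\begin{proof}
Put $\varepsilon=\sum_{n\ge1}\sigma(n)(q^{3n}+q^{3mn})$, where $\sigma(n)$ is the sum of the divisors of $n$. Logarithmic differentiation gives, modulo $2$,
\[
\sum_{n\text{ odd}}b_m(n)y^n=\sum_{n\ge0} b_m(n)y^n\cdot\sum_{n\ge1}\sigma(n)(y^n+y^{mn}).
\]
Take $y=q^{12}$. The series $g=G_m|U_2=\sum b_m(n)q^{12n+(m-1)/2}$ is a unit of $R_m$, since $g^2=G_m$. The identity says that $g_{[12+(m-1)/2]}=g\,\varepsilon^4$. By Lemma \ref{dissect}, $\varepsilon^4\in R_m$, and then $\varepsilon=\varepsilon^4|U_2^2\in R_m$.

The number $\sigma(n)$ is odd exactly when $n$ is a square or twice a square. So \eqref{theta} gives
\begin{equation}\label{AS}
\varepsilon^2+\varepsilon=D^3+D_m^3 .
\end{equation}
Since $3m\equiv1\pmod 4$, Lemma \ref{Dd} shows that at any point of $\Sigma_N$,
\[
D^3+D_m^3=t^{-12}\big((1+t^3)^3+(1+t^3)^{3m}+O(t^8)\big)=t^{-6}+O(t^{-4}).
\]
Hence $\varepsilon=t^{-3}+O(t^{-2})$, and $\varepsilon\omega$ has a simple pole with residue $1$.

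The right side of \eqref{AS} is fixed by $W_m$, so $\varepsilon|W_m=\varepsilon+\delta$ with $\delta\in\F_2$. Applying \eqref{res} on $X_m$ gives $\delta\equiv\#\Sigma_m\pmod2$. On $X_m$ the function $D$ has degree $m+1$, and its poles are the points of $\Sigma_m$, each of order $4$. So $\#\Sigma_m=(m+1)/4$, which is odd.
\end{proof}

\begin{thm}\label{count}
Let $m>\ell$ be a prime with $m\equiv3\pmod8$. Then $h^*(m)\equiv r(m)\pmod2$, where
\[
r(m)=\#\{(a,b,c)\in\cS^3:\ a^2+mb^2+8\ell c^2=4\ell m\}.
\]
\end{thm}

\begin{proof}
We work on $X_{\ell m}$ with the functions
\[
\Xi=\frac{D_\ell D_{\ell m}}{DD_m},\qquad \Phi=\frac{D^8D_\ell D_{\ell m}}{D_m^4}.
\]
We have $\Xi|W_m=\Xi$, $\Xi|W_\ell=\Xi^{-1}$ and $\CT(\Xi)=0$. Since $m>\ell$, \eqref{star} gives
\[
\CT(\Xi^{-1})=\sum_n a^*(-n)a^*(mn)=h^*(m).
\]
By Lemma \ref{Dd}, $\Xi$ is regular at each $P\in\Sigma_{\ell m}$, with value $\xi_\ell\xi_{\ell m}\xi_m^{-1}$. By Lemma \ref{eps}, $\Xi\varepsilon+(\Xi\varepsilon)|W_m=\Xi$. So \eqref{res}, applied to $\Xi\varepsilon$, becomes
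\begin{equation}\label{first}
h^*(m)=\CT(\Xi)+\CT(\Xi|W_\ell)=\sum_{P\in\Sigma_{\ell m}}\Xi(P).
\end{equation}

Next, $8+\ell+\ell m-4m$ is divisible by $8$. By Lemma \ref{Dd}, the expansion of $\Phi$ at $P$ is therefore a series in $t^8$, with leading term
\[
\xi_\ell\xi_{\ell m}\xi_m^{-4}\,t^{-24}=\Xi(P)\,t^{-24}.
\]
As $\omega=\sum_{k\ge1}t^{3k-1}dt$, only this term contributes to the residue. Thus $\Res_P(\Phi\omega)=\Xi(P)$, and \eqref{res} and \eqref{first} give
\[
h^*(m)=\sum_{d\mid\ell m}\CT(\Phi|W_d).
\]
Because $\ell\ge5$, the three series
\[
\Phi,\qquad \Phi|W_m=\frac{D_m^8D_\ell D_{\ell m}}{D^4},\qquad \Phi|W_{\ell m}=\frac{D_{\ell m}^8DD_m}{D_\ell^4}
\]
contain only positive powers of $q$. The remaining one is $\Phi|W_\ell=DD_mD_\ell^8/D_{\ell m}^4$. Since $D_{\ell m}^{-4}=q^{-4\ell m}+O(q)$, its constant term is $r(m)$ modulo $2$, by \eqref{theta}.
\end{proof}

\begin{exam}
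Let $\ell=29$ and $m=83$. Then
\[
h^*(83)=a^*(2324)+a^*(332)\equiv p(2)+p(0)\equiv1\pmod2 .
\]
The only triple counted by $r(83)$ is $(73,7,1)$.
\end{exam}

\subsection{Sums of three squares}

To compute $r(m)$ we use the lattice orthogonal to a vector of $\Z^3$, a construction that goes back to Gauss.

\begin{lem}\label{frame}
Let $m>\ell$ be a prime with $m\equiv2\pmod3$. Let $\alpha,\beta\in\Z^3$ be orthogonal, with $|\alpha|^2=2\ell$ and $|\beta|^2=m$. Suppose that $\alpha\equiv(1,1,0)\pmod2$ and $\beta\equiv(1,1,1)\pmod4$. Then
\[
r(m)=\#\big\{i\in\{1,2\}:\ 3\nmid(\alpha_i+\alpha_3)(\beta_i+\beta_3)\big\}.
\]
\end{lem}

\begin{proof}
For $\rho\in\Z^3$ put $(a,b,c')=(\rho\cdot(\alpha\times\beta),\ \rho\cdot\alpha,\ \rho\cdot\beta)$. By orthogonality,
\begin{equation}\label{norm}
a^2+mb^2+2\ell c'^2=2\ell m\,|\rho|^2 .
\end{equation}
These triples form a sublattice $\Lambda\subset\Z^3$ of squarefree index $2\ell m$. So $\Lambda$ is defined by one linear congruence modulo each of $2$, $\ell$ and $m$. By \eqref{norm}, the congruences have the form
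\[
a\equiv b\ (\mathrm{mod}\ 2),\qquad a\equiv\lambda b\ (\mathrm{mod}\ \ell),\qquad a\equiv\lambda'c'\ (\mathrm{mod}\ m),
\]
where $\lambda^2\equiv-m\pmod\ell$ and $\lambda'^2\equiv-2\ell\pmod m$.

Let $(a,b,c)$ be counted by $r(m)$. Then $a\equiv\pm\lambda b\pmod\ell$ and $a\equiv\pm2\lambda'c\pmod m$. Also $0<b<\ell$ and $0<c<m$. So exactly one of the four triples $(a,\pm b,\pm2c)$ lies in $\Lambda$. Hence $r(m)$ is the number of pairs $\pm\rho$ with $|\rho|^2=2$ for which $a$, $b$ and $c=c'/2$ are integers prime to $6$.

In terms of the standard basis, these pairs are represented by $\mathbf e_i\pm\mathbf e_k$ with $i<k$. The integer $c$ is odd exactly when $\rho=\mathbf e_i+\mathbf e_k$. For such $\rho$, the integers $a$ and $b$ are odd exactly when $k=3$. Finally, if $3\nmid bc$, then $a^2\equiv4\ell m-m-8\ell\equiv1\pmod3$, so the condition $3\nmid a$ holds automatically.
\end{proof}

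\begin{lem}\label{primes}
If $\ell$ satisfies \eqref{hyp}, then the primes $m\equiv3\pmod 8$ with $r(m)=1$ have positive lower density among all primes.
\end{lem}

\begin{proof}
We have $2\ell=(u+v)^2+(u-v)^2+(2w)^2$. The numbers $u\pm v$ are odd, and exactly one of them is divisible by $3$. So there is $\alpha\equiv(1,1,0)\pmod2$ with $|\alpha|^2=2\ell$, $3\nmid\alpha_1$ and $3\mid\alpha_2$. Changing the sign of $\alpha_2$ if necessary, we may assume that $4\mid\alpha_1+\alpha_2+\alpha_3$.

Consider the class modulo $12$ of vectors $\beta_0$ satisfying
\[
\beta_0\equiv(1,1,1)\pmod4,\qquad
\beta_0\equiv
\begin{cases}
(0,1,1)\pmod3&\text{if }3\mid\alpha_3,\\
(\alpha_1,0,-\alpha_3)\pmod3&\text{if }3\nmid\alpha_3.
\end{cases}
\]
This class is orthogonal to $\alpha$ modulo $12$. Since $\alpha$ is primitive, we can choose $\beta_0$ in the lattice $L=\Z^3\cap\alpha^\perp$, whose Gram determinant is $2\ell$. Note that $|\beta_0|^2\equiv11\pmod{24}$.

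The binary form $|\beta|^2$ on $\Z\beta_0+12L$ has discriminant $-8\cdot12^2\ell$ and represents a number prime to $6$. So it is primitive. A primitive positive definite binary form represents a set of primes of positive natural density, by the Chebotarev theorem; see \cite[Theorem 9.12]{Cox}.

Let $m=|\beta|^2>\ell$ be such a prime. Then $\beta$ is a unit multiple of $\beta_0$ modulo $12$. After a change of sign, $\beta\equiv(1,1,1)\pmod4$ and $\beta\equiv\pm\beta_0\pmod3$. So $m\equiv11\pmod{24}$, and Lemma \ref{frame} applies. If $3\mid\alpha_3$, only $i=1$ is counted. If $3\nmid\alpha_3$, only $i=2$ is counted. In both cases $r(m)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Assume \eqref{hyp}. By Theorem \ref{count} and Lemma \ref{primes}, we have $h^*(m)=1$ for $\gg X/\log X$ primes $m\le X$. The coefficient of $x$ in $h|T_mW_\ell=h|W_\ell T_m$ is $h^*(m)$, so $h|T_m\ne0$ for these primes.

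By Lemma \ref{lac}, the series $h|T_m$ are reductions of modular forms of one fixed weight and level. These reductions form a finite-dimensional space over $\F_2$. So there is a constant $C$ such that each nonzero $h|T_m$ contains a term $x^n$ with $1\le n\le C$. For $m>C$ this means that $h_\ell(mn)$ is odd. Hence
\[
b_\ell\left(\frac{mn(\ell-s^2)/d^2-\ell+1}{24}\right)
\]
is odd for some $s$ and some $d\mid\nu_s$. The argument is $O(m)$. There are finitely many choices of $(n,s,d)$, so each argument arises from boundedly many $m$. This proves the lower bound.

It remains to examine \eqref{hyp}. The three squares theorem, applied to $2\ell$, gives $\ell=u^2+v^2+2w^2$ for some integers $u,v,w$.

Let $\ell\equiv1\pmod3$, and suppose that $3\mid uv$, say $3\mid u$. Then $3\nmid v$ and $3\mid w$. We use a device due to B.~W.~Jones. In $\Z[\sqrt{-2}]$ we have $3=\pi\bar\pi$ with $\pi=1+\sqrt{-2}$. Write the nonzero element $u+w\sqrt{-2}$ as $\pi^i\bar\pi^k\gamma$ with $\gamma$ prime to $3$. Then $u'+w'\sqrt{-2}=\pi^{i+k}\gamma$ has the same norm, which is a multiple of $3$, but it is not itself divisible by $3$. So $3\nmid u'$, and $(u',v,w')$ satisfies \eqref{hyp}.

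If $\ell\equiv5\pmod{12}$, then $\ell=u^2+v^2$, and $3\nmid uv$ because $\ell\equiv2\pmod3$.

If $\ell\equiv11\pmod{12}$, it is enough to represent $\ell$ by $u^2+v^2+18w^2$. Over $\Z_p$ with $p\ne3$, this form is equivalent to $u^2+v^2+2w^2$, and over $\Z_3$ it represents every unit. So it represents $\ell$ over every $\Z_p$. Duke and Schulze-Pillot \cite{DSP} proved that a positive definite integral ternary form represents every sufficiently large squarefree integer with this property.
\end{proof}

\section{Concluding remarks}

Let $b'_\ell(n)$ count the $\ell$-regular partitions of $n$ into distinct parts. For primes $\ell\ge5$, Cui and Gu \cite[Section 5]{CG} showed that
\[
b'_\ell\Big(\ell n+\frac{\ell^2-1}{24}\Big)\equiv b_\ell(n)\pmod2 .
\]
So the bound in Theorem \ref{odd} holds for $b'_\ell(n)$ as well.

Among the primes $5\le\ell<300$, only $\ell=11$ fails \eqref{hyp}. The theorem of Duke and Schulze-Pillot is ineffective, so our proof does not list the exceptions.

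Theorem \ref{odd} does not give a positive proportion of odd values. The proof only detects those forced by a holomorphic form, and they have density zero by Lemma \ref{lac}.

The proof of Theorem \ref{even} needs two distinct $2$-adic square classes of exponents. For even $\ell$, and for $p(n)$, all exponents lie in a single odd class modulo $8$, so the method does not apply. When $3\mid\ell$, the operator $U_3$ annihilates $G_\ell$ and cannot be used to move the poles to one cusp. We leave these cases open.

\end{document}
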